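\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ns}[1]{{}^*#1}
\newcommand{\RDir}{\RR_{\mathrm{Dir}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{O-minimality and Dirichlet series with varying exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

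\begin{abstract}
We prove that the real field remains o-minimal when it is expanded by holomorphic families of convergent Dirichlet series whose exponents, as well as coefficients, depend on parameters in a compact set. This extends the theorem of van den Dries and Speissegger for constant exponents. The new structure defines the Hurwitz zeta function as a function of two variables, and we show that no structure obtained by adjoining the exponential to a polynomially bounded one with restricted exponentiation does so.

We deduce that Epstein and Selberg zeta functions are o-minimal jointly in $s$ and the moduli, over compact sets of moduli. We also deduce that the periodic ground states of the Riesz energy change topological type only finitely many times as the exponent varies.
\end{abstract}

\maketitle

\section{Introduction}

O-minimality is a finiteness condition on a collection of real functions: every set obtained from them by first-order operations must have finitely many connected components. The classical functions have been brought within its scope one class at a time. Van den Dries and Speissegger \cite{DS98,DS00} did this for absolutely convergent Dirichlet series $\sum a_je^{-\lambda_js}$, and in particular for the Riemann zeta function on $(1,\infty)$.

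The Dirichlet series of geometry and physics usually come in families, and it is the exponents which vary. They are logarithms of lengths of lattice vectors, lengths of closed geodesics, or energy levels. The goal of this paper is to decide whether such families are o-minimal jointly in $s$ and the parameters. For partition functions of conformal field theories, a positive answer is part of a conjecture of Douglas, Grimm and Schlechter \cite[Conjecture~4]{DGS}. As far as we know, the question was open even for the Hurwitz zeta function. We answer it for all holomorphic families, in the following sense.

\begin{definition}
Let $Z\subset\RR^m$ be open and let $d\ge0$. A \textbf{Dirichlet family} on $Z$ is a function
\[
F(s,z)=\sum_{j\in\NN^d}a_j(z)\exp\Bigl(-\sum_{i=1}^d\lambda_{i,j_i}(z)s_i\Bigr),\qquad (s,z)\in(0,\infty)^d\times Z,
\]
where the $a_j$ and $\lambda_{i,k}$ are real analytic on $Z$ and, for every $z_0\in Z$:
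\begin{enumerate}[(D1)]
\item none of the sequences $(\lambda_{i,k}(z_0))_{k\in\NN}$ has an infinite non-increasing subsequence;
\item for every $\sigma>0$, all the $a_j$ and $\lambda_{i,k}$ extend holomorphically to one polydisc $P$ centred at $z_0$, the functions $\re\lambda_{i,k}$ have a common lower bound on $P$, and
\[ \sum_j\sup_P|a_j|\,\exp\Bigl(-\sigma\sum_i\lambda_{i,j_i}(z_0)\Bigr)<\infty. \]
\end{enumerate}
\end{definition}

Condition (D1) holds whenever the exponents tend to $+\infty$. Their order may depend on $z$. Other abscissae of convergence are handled by translating $s$.

Let $\RDir$ be the expansion of the real field by the restrictions of all Dirichlet families to sets $[\sigma,\infty)^d\times K$, where $\sigma>0$ and $K\subset Z$ is a compact box. Our main theorem is as follows.

\begin{theorem}\label{main}
The structure $\RDir$ is o-minimal.
\end{theorem}

The structure $\RDir$ expands the structure $(\RR_{\mathrm{an}^*},\exp)$ of \cite{DS00}; see section~\ref{sec:background}. Here are some of the functions which it adds.

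\begin{corollary}\label{examples}
The following are definable in one o-minimal structure:
\begin{enumerate}[(i)]
\item the Hurwitz zeta function $\zeta(s,a)=\sum_{j\ge0}(j+a)^{-s}$ on $(1,\infty)\times(0,1]$;
\item the Epstein zeta function $\sum_{v\in\ZZ^n\setminus\{0\}}Q(v)^{-s}$, for $s>n/2$ and $Q$ in a compact subanalytic set of positive definite forms;
\item the Selberg zeta function of a closed hyperbolic surface $X$, for $s\ge2$ and $X$ in a compact subanalytic subset of Teichm\"uller space;
\item the partition function $\operatorname{Tr}e^{-\beta H}$ of $H=-d^2/dx^2+x^2+gx^4$, for $\beta\ge\beta_0>0$ and $g$ in a compact subinterval of $(0,\infty)$.
\end{enumerate}
\end{corollary}

For example, in each of the families (ii) and (iii) there is a number $N$ such that two zeta functions which agree at $N$ real points of the stated range are equal.

Our second theorem shows that Theorem~\ref{main} is out of reach of the method used for constant exponents.

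\begin{theorem}\label{new}
Let $\cS$ be a polynomially bounded o-minimal expansion of the real field which defines $\exp|_{[0,1]}$. Then the function $x\mapsto\zeta(x,1-1/\log x)$ on $(3,\infty)$ is not definable in $(\cS,\exp)$.
\end{theorem}

Finally, we apply Theorem~\ref{main} to energy minimisation. Fix $n,N\ge1$. A \textbf{configuration} consists of a Minkowski reduced positive definite form $Q$ in $n$ variables with determinant~$1$, and points $x_1=0,x_2,\dots,x_N\in[0,1]^n$ which are distinct modulo $\ZZ^n$. Its Riesz energy is
\[ E_s=\sum_{i,j}\ \sum_{v\in\ZZ^n,\ v+x_i-x_j\ne0}Q(v+x_i-x_j)^{-s}. \]
We continue this analytically to $s>0$ and take the finite part at the pole $s=n/2$. Let $G_s$ be the set of configurations which minimise $E_s$. When $N=1$, this is the problem of minimising the Epstein zeta function \cite{SS06}.

\begin{theorem}\label{ground}
There is a finite subset of $(0,\infty)$ such that, over each interval $I$ of its complement, the family $(G_s)_{s\in I}$ is topologically trivial. In particular, every minimiser for an exponent in $I$ lies on a continuous path of minimisers defined on the whole of $I$.
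\end{theorem}

We do not prove the conjecture of \cite{DGS} in full. For partition functions, Theorem~\ref{main} requires the temperature to be bounded above, the couplings to lie in a compact set, and the energy levels to be holomorphic on a common domain. We also do not address the model completeness of $\RDir$.

\subsection{Outline of the paper}
Section~\ref{sec:background} compares our results with earlier work and explains the strategy. Section~\ref{sec:prelim} fixes notation and introduces the algebras of functions on which we run an induction. In section~\ref{sec:series}, we prove a division theorem for series whose coefficients are functions on a manifold. Section~\ref{sec:elim} carries out the induction, and section~\ref{sec:omin} deduces Theorem~\ref{main}. The remaining results are proved in section~\ref{sec:apps}.

\section{Background on o-minimality and infinite series}\label{sec:background}

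\subsection{Constant exponents}
The structure $\RR_{\mathrm{an},\exp}$ is o-minimal \cite{Wil96,DM94}, but it does not define the Riemann zeta function \cite{DMM97}. The structure $\RR_{\mathrm{an}^*}$ of \cite{DS98} is generated by the sums on $[0,1]^d$ of series $\sum a_\alpha x^\alpha$ which are supported on a product of well-ordered subsets of $[0,\infty)$ and converge absolutely at a point with all coordinates $r_i>1$. The substitution $x_i=r_ie^{-s_i}$ turns these series into Dirichlet families without parameters. Since $e^{-s}$ is also a Dirichlet family, $\RDir$ expands $(\RR_{\mathrm{an}^*},\exp)$.

The o-minimality of the latter is proved in two stages. One first constructs a polynomially bounded structure, and then adjoins the exponential using \cite[Theorem~B]{DS00}. Rolin and Servi axiomatised the first stage \cite{RS15}. With Speissegger, they used it to combine Dirichlet series and multisummable series \cite{RSS}.

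\subsection{Varying exponents}
These structures can absorb varying exponents which are generated by finitely many functions. For instance, a convergent series $\sum a_{kl}e^{-(k+lz)s}$ is an analytic function of $e^{-s}$ and $e^{-zs}$. The theta functions treated by Peterzil and Starchenko \cite{PS13} are of a similar nature. By contrast, the exponents $\log(j+a)$ of the Hurwitz zeta function are linearly independent. This is the source of Theorem~\ref{new}.

We therefore treat the series and the exponential together. At a hyperreal point, let $Y$ be the largest argument of either, and expand every function in real powers of $e^{-Y}$. The coefficients involve infinitely many new exponentials, but fewer variables $s_i$, so we can argue by induction. The induction carries a \L ojasiewicz property. It produces a single connected manifold on which all the exponentially small coefficients vanish identically, and over this manifold we can use Weierstrass division.

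Several ingredients are adapted from earlier work. The use of a maximal regular system of equations comes from Wilkie \cite{Wil96}, and that of Weierstrass division from Denef and van den Dries \cite{DD88} and from \cite{DS98}. Noetherian and \L ojasiewicz properties of algebras of analytic functions were studied by Tougeron \cite{Tou91}. The passage from finiteness to uniform finiteness is due to Lion \cite{Lio02}, and we count components as Milnor \cite{Mil64} and Khovanskii \cite{Kho91} do.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix a non-principal ultrafilter on $\NN$ and write $\ns X$ for the ultrapower of $X$. We omit the star on functions and write $\st$ for the standard part. A set $X\subset\RR^n$ is finite if all points of $\ns X$ are standard. For hyperreal objects, the words ``neighbourhood'', ``continuous'' and ``connected'' have their internal meaning. Thus a neighbourhood may have infinitesimal radius. When a standard series is evaluated at hyperreal arguments, the sum is the internal one, so it includes the non-standard indices.

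A \textbf{convex ring} is a convex subring $\cO$ of $\ns\RR$. It is a valuation ring containing $\RR$, and its maximal ideal $\fm$ consists of infinitesimals. We allow $\cO=\ns\RR$, in which case $\fm=0$.

A zero of $n$ functions of $n$ variables is \textbf{regular} if their Jacobian determinant does not vanish there.

\subsection{Dirichlet families}
Given a Dirichlet family $F$ and $z_0\in Z$, we write
\[ \mu_{i,k}=\lambda_{i,k}(z_0),\qquad \nu_{i,k}=1+|\mu_{i,k}|,\qquad \nu_j=\sum_i\nu_{i,j_i}. \]
The $\mu_{i,k}$ are bounded below, so the differences $\nu_{i,k}-\mu_{i,k}$ are bounded.

\begin{lemma}\label{estimates}
For every $\sigma>0$, there are a polydisc $P$ centred at $z_0$ and a constant $C$ such that
\begin{equation}\label{BC}
|\lambda_{i,k}(z)-\mu_{i,k}|\le C|z-z_0|\nu_{i,k}\ \text{ on }P,\qquad \sum_j\sup_P|a_j|\,e^{-\sigma\nu_j}<\infty.
\end{equation}
The function $F$ is analytic. For $z$ near $z_0$ and all $s_i\ge2\sigma$, it satisfies $|F|\le C'e^{C'\sum s_i}$ for some $C'$. Its partial derivatives are linear combinations of Dirichlet families on $Z$ with coefficients $1,s_1,\dots,s_d$.
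\end{lemma}

\begin{proof}
The first inequality in \eqref{BC} is the Borel--Carath\'eodory inequality for $-\lambda_{i,k}$ on complex lines through $z_0$, after halving the polydisc in (D2). The second is (D2).

On a smaller polydisc, $\re\lambda_{i,k}-\nu_{i,k}/2$ is bounded below, which gives the bound for $|F|$. Similarly, $\re(\lambda_{i,k}s_i)-\sigma\nu_{i,k}$ is bounded below on a complex neighbourhood of any real point $(s,z_0)$ with all $s_i\ge 2\sigma$. Hence the series converges normally there.

Termwise differentiation produces the coefficients $\partial a_j$, $a_j\lambda_{i,j_i}$ and $a_j\partial\lambda_{i,j_i}$. By Cauchy's estimates, these are $O((1+\nu_j)\sup_P|a_j|)$ on a smaller polydisc. As $\sigma$ is arbitrary, they satisfy (D2).
\end{proof}

\subsection{Dirichlet algebras}
Let $U=(0,\infty)^d\times\RR^l\times Z$, with coordinates $(s,y,z)$. We call the $y_i$ the \textbf{free} coordinates. Let $\cP$ be the ring of polynomials in $s$ and $y$ whose coefficients are analytic functions on $Z$. Let $E\subset\cP$ be a real vector space of finite dimension~$e$.

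The algebra $A$ of functions on $U$ generated by $\cP$, by all Dirichlet families $F(s,z)$ on $Z$, and by the functions $\exp\ell$ for $\ell\in E$, is called a \textbf{Dirichlet algebra of type $(d,e)$}. By Lemma~\ref{estimates}, it is closed under partial derivatives. Note that the type does not depend on $l$ or $Z$.

A point $x\in\ns U$ is \textbf{admissible} if no $s_i(x)$ is infinitesimal and $z(x)$ has a standard part in $Z$. It is \textbf{$\cO$-bounded} if, in addition, the convex ring $\cO$ contains all $y_i(x)$, all $\exp s_i(x)$, and $\exp\ell(x)$ for all $\ell\in E$.

\begin{lemma}\label{values}
Let $x$ be $\cO$-bounded and let $x'\equiv x\bmod\fm$. Then $x'$ is $\cO$-bounded and, for all $f\in A$, we have $f(x)\in\cO$ and $f(x')\equiv f(x)\bmod\fm$.
\end{lemma}

\begin{proof}
Elements of $\cP$ take values in $\cO$ on the segment from $x$ to $x'$. By the mean value theorem, each $\ell\in E$ is constant modulo $\fm$ on this segment, so all its points are $\cO$-bounded. By Lemma~\ref{estimates}, every element of $A$ takes values in $\cO$ at such points. Now apply the mean value theorem to $f$.
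\end{proof}

\subsection{Counting components}
Suppose that $X$ is closed in $\RR^N$ and is the zero set, in some open set, of analytic functions $g_1,\dots,g_k$ whose differentials are independent along $X$. For $a\in\RR^N$, the \textbf{Lagrange system} of $X$, in the unknowns $\xi$ and $\kappa$, is
\[ g_1(\xi)=\dots=g_k(\xi)=0,\qquad \xi-\sum_i\kappa_i\nabla g_i(\xi)=a. \]

\begin{lemma}\label{lagrange}
Every component of $X$ carries a solution of the Lagrange system. For almost all $a$, every solution is regular.
\end{lemma}

\begin{proof}
For the first claim, take a point of the component nearest to $a$. The second is Sard's theorem for the map $X\times\RR^k\to\RR^N$ given by $\xi-\sum\kappa_i\nabla g_i(\xi)$.
\end{proof}

\section{Series with coefficients on a manifold}\label{sec:series}

Throughout this section, we fix an analytic manifold $M\subset\RR^n$, a point $x_0\in\ns M$, and a continuous function $Y$ on $M$ such that $Y(x_0)$ is positive and infinite. Consider the convex ring
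\begin{equation}\label{O0}
\cO_0=\{a\in\ns\RR: |a|\le e^{\varepsilon Y(x_0)}\text{ for all real }\varepsilon>0\}.
\end{equation}
Its maximal ideal $\fm_0$ consists of those $a$ with $|a|\le e^{-\varepsilon Y(x_0)}$ for some real $\varepsilon>0$. By a \textbf{radius} we mean a positive unit of $\cO_0$. Real powers of radii are radii.

We also fix an $\RR$-algebra $\cR$ of analytic functions on $M$, and we assume:
\begin{equation}\label{unit}
f(x_0)\text{ is a unit of }\cO_0\text{ for every non-zero }f\in\cR.
\end{equation}
In particular, $\cR$ is an integral domain.

\subsection{The ring of convergent series}
Consider formal series
\[ f=\sum_{\gamma\in\RR}q^\gamma f_\gamma,\qquad f_\gamma=\sum_\alpha f_{\gamma,\alpha}w^\alpha\in\cR[1/\Delta][w_1,\dots,w_r], \]
where the support $\{\gamma:f_\gamma\ne0\}$ is well-ordered and $\Delta\in\cR\setminus\{0\}$ does not depend on~$\gamma$. The least element of the support is the \textbf{order} of $f$. For $N\subset\{\Delta\ne0\}$, $\rho>0$ and $R=(R_1,\dots,R_r)$ with $R_i>0$, put
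\[ \|f\|_{N,\rho,R}=\sum_{\gamma,\alpha}\sup_N|f_{\gamma,\alpha}|\,\rho^\gamma R^\alpha\in[0,\infty]. \]
This is subadditive and submultiplicative in $f$. For fixed $f$, it is a standard function of $(N,\rho,R)$, so it extends to internal arguments.

Let $B_r$ be the set of series $f$ with the following property: for every tuple of radii $R$, there are a radius $\rho$ and a neighbourhood $N$ of $x_0$ in $\ns M$ such that $\|f\|_{N,\rho,R}\in\cO_0$. If $f$ has order $\gamma_0$, then
\begin{equation}\label{shrink}
\|f\|_{N,\rho',R}\le(\rho'/\rho)^{\gamma_0}\|f\|_{N,\rho,R}\qquad\text{for }0<\rho'\le\rho.
\end{equation}
Thus we may always pass to a smaller radius $\rho$ and a smaller $N$, and so $B_r$ is a ring. It is stable under real linear changes of the variables $w$. It contains all $q^\gamma$ and, by \eqref{unit}, all polynomials in $w$ over the fraction field of $\cR$.

By \eqref{shrink}, the norm of an element of positive order can be made smaller than any given radius. Summing a geometric series, we see that $1+f$ is invertible in $B_r$ whenever $f\in B_r$ has positive order. Hence $B_0$ is a field.

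\begin{lemma}\label{division}
Let $r\ge1$ and let $f\in B_r$ be non-zero. After a real linear change of the variables $w$, some unit multiple $W$ of $f$ is a monic polynomial in $B_{r-1}[w_r]$, say of degree $b$, and
\[ B_r=WB_r+\sum_{i<b}B_{r-1}w_r^i. \]
Consequently, $B_r$ is Noetherian.
\end{lemma}

\begin{proof}
Divide by a power of $q$ so that $f$ has order $0$. Let $b$ be the total degree of $f_0$. After a real linear change of variables, the coefficient of $w_r^b$ in $f_0$ is non-zero, and we divide by it. Then
\[ f=w_r^b+\varphi_0+\varphi_+, \]
where $\varphi_0$ is a polynomial of degree less than $b$ in $w_r$ and $\varphi_+$ has positive order.

For a series $g$, let $g^\sharp$ be the quotient of $g$ on division by $w_r^b$. Define the operators
\[ T_0g=-(\varphi_0g)^\sharp,\qquad T_+g=-(\varphi_+g)^\sharp,\qquad T=T_0+T_+. \]
Given $g\in B_r$, put $Q=\sum_{k\ge0}T^kg^\sharp$.

We first check that $Q$ is a formal series of the required kind. One denominator $\Delta$ serves for all its terms. By Neumann's lemma \cite{Neu49}, the sums of one element of the support of $g$ and finitely many elements of the support of $\varphi_+$ form a well-ordered set, and each $\gamma$ is such a sum in only finitely many ways. The operator $T_0$ preserves the exponent of $q$ and strictly lowers the degree in $w_r$. Hence the coefficient of a given $q^\gamma$ in $T^kg^\sharp$ is zero for large $k$.

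Now let $R$ be a tuple of radii. Increase the radius $R_r\ge1$ and choose $N$ so that $\|\varphi_0\|\le R_r^b/4$. Then choose $\rho$ and shrink $N$ so that $\|\varphi_+\|\le R_r^b/4$ and $\|g\|\in\cO_0$. The operator $T$ has norm at most $1/2$, so $\|Q\|\le2\|g\|$. Thus $Q\in B_r$. Since $Q-TQ=g^\sharp$, we have $(g-Qf)^\sharp=0$. In other words, $g-Qf\in\sum_{i<b}B_{r-1}w_r^i$.

Apply this to $g=w_r^b$. As $T_0(1)=0$, the series $Q-1$ has positive order. Therefore $Q$ is a unit, and $W=Qf$ has the stated properties.

Finally, after a change of variables, every non-zero ideal contains such a $W$, and $B_r/WB_r$ is a finite $B_{r-1}$-module. So $B_r$ is Noetherian by induction on $r$.
\end{proof}

\subsection{Exact zeros from approximate zeros}
Let $f\in B_r$ and $w\in\cO_0^r$. Substituting $q=e^{-Y(p)}$, we obtain a function which we denote by $f(p,w)$. The number $e^{-Y(x_0)}$ is smaller than every radius. So by \eqref{shrink}, the series converges normally, and defines a continuous function, on a neighbourhood of $(x_0,w)$. This construction respects sums and products.

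Let $\cO$ be a convex ring containing $e^{Y(x_0)}$. By \eqref{shrink} and Cauchy's estimates, $f(x_0,\cdot)$ and its first derivatives map $\cO_0^r$ into $\cO$. In particular, $f(x_0,w)\bmod\fm$ depends only on $w\bmod\fm$.

\begin{lemma}\label{section}
Let $w^0\in\cO_0^r$ and let $\fP=\{f\in B_r:f(x_0,w^0)\in\fm\}$. There is a continuous map $\omega$ from a neighbourhood of $x_0$ in $\ns M$ to $\ns\RR^r$ such that:
\begin{enumerate}[(i)]
\item $\omega(x_0)\equiv w^0\bmod\fm$;
\item for each $f\in\fP$, we have $f(p,\omega(p))=0$ on some neighbourhood of $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$. The set $\fP$ is a prime ideal. If it is zero, as it must be when $r=0$, take $\omega=w^0$. Otherwise, we may assume that $\fP$ contains a polynomial $W$ as in Lemma~\ref{division}. By induction, there is a map $\omega'$ for the first $r-1$ coordinates of $w^0$ and the ideal $\fP'=\fP\cap B_{r-1}$.

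Among the elements of $\fP\cap B_{r-1}[w_r]$ whose leading coefficient is not in $\fP'$, choose one of least degree. Call it $H$, and call its leading coefficient $a$. By removing leading terms one at a time, we see that any element of $\fP\cap B_{r-1}[w_r]$ of smaller degree has all its coefficients in $\fP'$. Hence $\partial H/\partial w_r\notin\fP$.

The polynomial $H(x_0,\omega'(x_0),\cdot)$ has coefficients in $\cO$. At $w_r^0$, its value is in $\fm$ and its derivative is a unit. By the intermediate value theorem, it has a simple root congruent to $w^0_r$ modulo $\fm$. This extends to a continuous root $\omega_r(p)$ of $H(p,\omega'(p),\cdot)$ for $p$ near $x_0$. Put $\omega=(\omega',\omega_r)$.

If $f\in\fP\cap B_{r-1}[w_r]$, then $a^kf=QH+S$ for some $k$ and some polynomials $Q$ and $S$ with $\deg S<\deg H$. The coefficients of $S$ lie in $\fP'$, and $a(x_0,\omega'(x_0))\ne0$. So (ii) holds for $f$, and in particular for $W$. By Lemma~\ref{division}, every element of $\fP$ is the sum of such an $f$ and a multiple of $W$.
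\end{proof}

\section{Elimination of the largest scale}\label{sec:elim}

In this section, we prove the following proposition. Only part~(c) is needed later, but the induction requires all three parts. Part~(b) is a form of the \L ojasiewicz inequality.

\begin{proposition}\label{key}
Let $A$ be a Dirichlet algebra on $U\subset\RR^n$ and let $x\in\ns U$ be admissible.
\begin{enumerate}[(a)]
\item Every subset $\Sigma\subset A$ contains elements $g_1,\dots,g_k$ with the following property. Each $g\in\Sigma$ satisfies $|g|\le C\sum|g_i|$ on some neighbourhood of $x$, for some $C\in\ns\RR$.
\item If $x$ is $\cO$-bounded, then there is a point $x'\equiv x\bmod\fm$ such that $f(x')=0$ for every $f\in A$ with $f(x)\in\fm$.
\item If $x$ is a regular zero of $n$ elements of $A$, then $x$ is standard.
\end{enumerate}
\end{proposition}

We argue by induction on the type $(d,e)$, in the lexicographic order. Thus we fix $A$ and $x$, and assume the proposition for all Dirichlet algebras of smaller type.

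\subsection{Choice of coordinates}

\begin{lemma}\label{reduction}
We may assume that the free coordinates form a basis of $E$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_e$ be a basis of $E$. Put $z_i'=y_i$ if $y_i(x)$ is finite, and $z_i'=1/y_i$ otherwise. Let $\pi$ be the product of the inverted coordinates $y_i$. On $\{\pi\ne0\}$, define
\[ \iota(s,y,z)=(s,t,(z,z')),\qquad t_i=\ell_i(s,y,z). \]
Let $A'$ be the Dirichlet algebra on $(0,\infty)^d\times\RR^e\times(Z\times\RR^l)$ attached to the span of the $t_i$. It has type $(d,e)$, and $\iota(x)$ is admissible.

Every $f\in A$ has the form $\pi^k\cdot(f'\circ\iota)$ with $f'\in A'$. Where the inverted coordinates are non-zero, the image of $\iota$ is cut out transversally by $e$ elements of $A'$, namely the functions $t_i-\ell_i$ with denominators cleared.

Part (a) for $A'$ now gives (a) for $A$ by restriction. Part (c) follows by adjoining these $e$ equations. In (b), $\pi(x)$ is a unit of $\cO$ and $\iota(x)$ is $\cO$-bounded. The point supplied by (b) for $A'$ satisfies the $e$ equations, so it equals $\iota(x')$ with $x'\equiv x\bmod\fm$.
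\end{proof}

From now on, the coordinates are $(s,t,z)$ and $E$ is spanned by the $t_i$.

\begin{lemma}\label{base}
Proposition~\ref{key} holds if all coordinates of $x$ are finite.
\end{lemma}

\begin{proof}
The point $\st x$ lies in $U$, and the ring of analytic germs there is Noetherian. This gives (a).

For (b), choose $f_1,\dots,f_k$ among the $f\in A$ with $f(x)\in\fm$, so that they generate the same ideal of germs as all such $f$. By the classical \L ojasiewicz inequality \cite{BM88}, a power of the distance from $x$ to their common zero set is at most a real multiple of $\sum|f_i(x)|$. So this distance lies in $\fm$, and we take $x'$ to be a nearest common zero.

For (c), the regular zeros near $\st x$ form a discrete semianalytic set. Such a set is locally finite, so $x=\st x$.
\end{proof}

\subsection{The smaller algebra}
We may now assume that some coordinate of $x$ is infinite. Let $Y$ be one of the functions $s_i$, $\pm t_i$ whose value at $x$ is largest. Define $\cO_0$ and $\fm_0$ as in \eqref{O0}, using $Y(x)$. Put
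\[ c_i=\st\bigl(s_i(x)/Y(x)\bigr),\qquad I=\{i:c_i>0\}. \]
Call $\ell\in\cP$ \textbf{slow} if $\ell(x)/Y(x)$ is infinitesimal. We define an algebra $A_0$ as follows.
\begin{enumerate}
\item If $I=\emptyset$, then $Y\in E$ and the slow elements form a hyperplane in $E$. Let $A_0$ be the corresponding Dirichlet algebra, of type $(d,e-1)$.
\item If $I\ne\emptyset$, regard the $s_i$ with $i\in I$ as free coordinates. Let $A_0$ be the union of the Dirichlet algebras attached to all finite-dimensional spaces of slow elements of $\cP$. These have types of the form $(d-|I|,e')$.
\end{enumerate}
In either case, $A_0$ is a directed union of Dirichlet algebras of smaller type. They are defined on a common domain $U_0\supset U$, and $x$ is $\cO_0$-bounded for each of them. Let
\[ \fp=\{f\in A_0:f(x)\in\fm_0\}. \]

Choose $h=(h_1,\dots,h_r)\in\fp^r$ such that some $r\times r$ minor $J$ of its Jacobian matrix is not in $\fp$, with $r\ge0$ as large as possible. Split the $n$ coordinates as $(u,v)$ so that $J=\det(\partial h/\partial v)$.

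\begin{lemma}\label{manifold}
There are a connected open subset $M$ of the manifold $\{h=0,\ J\ne0\}\subset U_0$ and a point $x_0\in\ns M$ such that:
\begin{enumerate}[(i)]
\item $x_0\equiv x\bmod\fm_0$ and $u(x_0)=u(x)$;
\item $\dim M\ge1$;
\item every element of $\fp$ vanishes identically on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a real $\sigma>0$ with $2\sigma<s_i(x)$ for all $i$, and an open ball $Z'$ around $\st z(x)$ whose closure lies in $Z$. Let $U'\subset U_0$ be given by $z\in Z'$ and $s_i>\sigma$ for $i\notin I$. We claim that $V=U'\cap\{h=0,\ J\ne0\}$ has finitely many components.

Let $\beta$ be a polynomial which is positive on $U'$ and zero on its boundary. Then $V$ is homeomorphic to the closed submanifold
\[ \{(\xi,y)\in U'\times\RR: h(\xi)=0,\ y\beta(\xi)J(\xi)=1\} \]
of $\RR^{n+1}$. Its Lagrange system belongs to a Dirichlet algebra of smaller type, with extra free coordinates. All its hyperreal solutions with $\xi\in\ns{U'}$ are admissible. For almost all real $a$, they are regular, and hence standard by (c). So there are finitely many of them, and the claim follows from Lemma~\ref{lagrange}.

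Next, take a positive $\varepsilon\in\fm_0$ with $|h(x)|\le\varepsilon^2$. Consider the region
\[ |u-u(x)|\le\varepsilon^2,\qquad |v-v(x)|\le\varepsilon. \]
By Lemma~\ref{values}, the derivatives of $h$ lie in $\cO_0$ and are constant modulo $\fm_0$ there. Since $J(x)$ is a unit, for each $u$ the map
\[ v\mapsto v-(\partial h/\partial v)(x)^{-1}h(u,v) \]
is a contraction of the $v$-ball into itself. Therefore the zeros of $h$ in this region form the graph of a continuous function of $u$. Let $x_0$ be the point of the graph over $u(x)$, and let $M$ be the component of $V$ with $x_0\in\ns M$.

This proves (i). It also proves (ii), because $x_0$ is not standard. Moreover, by enlarging $\varepsilon$ within $\fm_0$, we see that \emph{every} zero of $h$ congruent to $x$ modulo $\fm_0$ lies in $\ns M$.

For (iii), define derivations of $A_0$ by
\[ D_ig=\det\frac{\partial(h,g)}{\partial(v,u_i)}. \]
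By the maximality of $r$, they preserve $\fp$. On $M$, the functions $u$ are local coordinates and $D_i=J\,\partial/\partial u_i$.

Let $g\in\fp$, and let $A_1\subset A_0$ be one of our algebras of smaller type which contains $g$ and $h$. Let $\Sigma\subset\fp\cap A_1$ consist of $g$ and all its iterated derivatives under the $D_i$. By (b) for $A_1$, there is a point $x'\equiv x\bmod\fm_0$ at which $h$ and all elements of $\Sigma$ vanish. As we have seen, $x'\in\ns M$.

Apply (a) for $A_1$ to $\Sigma$ at the point $x'$. We obtain $g_1,\dots,g_k\in\Sigma$ such that $|g|$ and all $|D_ig_j|$ are at most $C\sum|g_j|$ near $x'$. By Gr\"onwall's inequality, the $g_j$, and hence $g$, vanish on a neighbourhood of $x'$ in $\ns M$. By transfer, $g$ vanishes on a non-empty open subset of $M$. Since $M$ is connected and $g$ is analytic, $g|_M=0$.
\end{proof}

Let $\cR$ be the algebra of restrictions to $M$ of elements of $A_0$. If $f|_M\ne0$, then $f\notin\fp$, so $f(x_0)$ is a unit by Lemma~\ref{values}. Thus \eqref{unit} holds. As $Y(x_0)-Y(x)$ is infinitesimal, we are in the situation of section~\ref{sec:series}.

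\subsection{Expansions}
Choose a real $c>0$ with $|x-x_0|\le e^{-cY(x_0)}$. In the coordinates $(u,v)$, put
\[ \Phi(p,w)=p+(0,e^{-cY(p)}w),\qquad p\in M,\ w\in\RR^r. \]
Then $x=\Phi(x_0,w^0)$ for some $w^0$ with $|w^0|\le1$. Because $M$ is locally a graph over the $u$-coordinates, $\Phi$ is a local homeomorphism.

\begin{lemma}\label{expansion}
For every $f\in A$, there exists $\tilde f\in B_r$ such that $\tilde f=f\circ\Phi$ near $(x_0,w)$, for every finite $w$.
\end{lemma}

\begin{proof}
It suffices to treat generators of $A$: the coordinates $s_i$ and $t_i$, analytic functions of $z$, the functions $\exp\ell$ for $\ell\in E$, and Dirichlet families. Let $\delta=1/Y(x)$, which is an infinitesimal radius, and let $\Omega$ be the complex polydisc of radius $\delta$ around $x$. We first show that each generator can be written as
\begin{equation}\label{graded}
f=\sum_\gamma e^{-\gamma Y}f_\gamma,\qquad f_\gamma\in A_0,\qquad \sum_\gamma\rho^\gamma\sup_\Omega|f_\gamma|\in\cO_0,
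\end{equation}
where $\gamma$ runs over a well-ordered set, the $f_\gamma$ are holomorphic on $\Omega$, and $\rho$ is a radius.

For the first two kinds of generator, take $f_0=f$. For $\exp\ell$, there is a real $\gamma$ such that $\ell+\gamma Y$ is slow, and again one term suffices.

Now let $f$ be a Dirichlet family. Use the notation of Lemma~\ref{estimates}, with $z_0=\st z(x)$ and a real $\sigma>0$ such that $4\sigma\le s_i(x)$ for all $i$. Put
\[ \gamma_j=\sum_{i\in I}c_i\mu_{i,j_i},\qquad \varphi_j=a_j\exp\Bigl(\gamma_jY-\sum_i\lambda_{i,j_i}s_i\Bigr),\qquad f_\gamma=\sum_{\gamma_j=\gamma}\varphi_j. \]
By (D1), the $\gamma_j$ form a well-ordered set, and each value comes from finitely many tuples $(j_i)_{i\in I}$. For one such tuple, the sum of the $\varphi_j$ over the remaining indices is a Dirichlet family in $(s_i)_{i\notin I}$, multiplied by the exponential of the slow function
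\[ \sum_{i\in I}(c_i\mu_{i,j_i}Y-\lambda_{i,j_i}s_i). \]
Hence $f_\gamma\in A_0$.

We claim that there is a hyperreal $\eta\ge1$, with $\eta/Y(x)$ infinitesimal, such that on $\Omega$ and for all $k\in\ns\NN$,
\begin{align*}
|\lambda_{i,k}s_i-c_i\mu_{i,k}Y|&\le\eta\nu_{i,k}&&(i\in I),\\
\re(\lambda_{i,k}s_i)&\ge\sigma\nu_{i,k}-\eta&&(i\notin I).
\end{align*}
By \eqref{BC}, the left side of the first inequality is at most
\[ \bigl(C|z-z_0|\,|s_i|+|s_i-c_iY|\bigr)\nu_{i,k}, \]
and the supremum of the bracket over $\Omega$ is an infinitesimal multiple of $Y(x)$.

For the second inequality, suppose first that $\mu_{i,k}\ge1$. Then $\lambda_{i,k}/\mu_{i,k}$ and $s_i/s_i(x)$ are infinitely close to $1$ on $\Omega$, so $\re(\lambda_{i,k}s_i)\ge\mu_{i,k}s_i(x)/2\ge\sigma\nu_{i,k}$. If $\mu_{i,k}<1$, then $\lambda_{i,k}$ and $\nu_{i,k}$ are bounded by a real constant, and we use the fact that $s_i(x)/Y(x)$ is infinitesimal. This proves the claim.

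Choose a real $K>0$ with $Kc_i\ge1+\sigma$ for all $i\in I$, and take the radius $\rho=e^{-K\eta}$. Since the differences $\nu_{i,k}-\mu_{i,k}$ are bounded, the claim gives
\[ \rho^{\gamma_j}\sup_\Omega|\varphi_j|\le e^{C'\eta}\sup_P|a_j|\,e^{-\sigma\nu_j} \]
for a real constant $C'$. Summing over $j$ and using \eqref{BC}, we obtain \eqref{graded}.

Finally, we expand each term of \eqref{graded} in the variables $v$ and set
\[ \tilde f=\sum_{\gamma,\alpha}q^{\gamma+c|\alpha|}\,\frac{w^\alpha}{\alpha!}\,\bigl(e^{\gamma Y}\partial_v^\alpha(e^{-\gamma Y}f_\gamma)\bigr)\big|_M. \]
As $Y$ is linear, the coefficients lie in $\cR$. The support is well-ordered, and each exponent comes from finitely many pairs $(\gamma,\alpha)$.

Let $N=\{p\in\ns M:|p-x_0|\le\delta/4\}$. On $N$, Cauchy's estimates bound the coefficient indexed by $(\gamma,\alpha)$ by $e^{|\gamma|}(2/\delta)^{|\alpha|}\sup_\Omega|f_\gamma|$. Given radii $R$, choose a radius $\rho'\le\rho/3$ with $(\rho')^cR_i\le\delta/4$ for all $i$. Since the $\gamma$ are bounded below, \eqref{graded} gives $\|\tilde f\|_{N,\rho',R}\in\cO_0$. Thus $\tilde f\in B_r$, and $\tilde f=f\circ\Phi$ by Taylor's theorem.
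\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
(a) By Lemma~\ref{division}, the ideal of $B_r$ generated by the $\tilde g$ with $g\in\Sigma$ is generated by finitely many of them, say $\tilde g_1,\dots,\tilde g_k$. In a relation $\tilde g=\sum b_i\tilde g_i$, the functions $b_i$ are continuous, and hence bounded, near $(x_0,w^0)$. Since $\Phi$ is a local homeomorphism, this gives the required inequality near $x$.

(b) If $x$ is $\cO$-bounded, then $e^{Y(x_0)}\in\cO$. Apply Lemma~\ref{section} and put $x'=\Phi(x_0,\omega(x_0))$. Then $x'\equiv x\bmod\fm$. If $f(x)\in\fm$, then $\tilde f\in\fP$, so $f(x')=0$.

(c) Suppose that $f_1,\dots,f_n\in A$ vanish at $x$. Apply Lemma~\ref{section} with $\cO=\ns\RR$. Near $x_0$, the map $p\mapsto\Phi(p,\omega(p))$ is continuous and takes its values in the common zero set of the $f_i$. It sends $x_0$ to $x$, and it is injective because it preserves $u$. Since $\dim M\ge1$, the zero $x$ is not isolated, so it is not regular. Hence regular zeros occur only in the case covered by Lemma~\ref{base}.
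\end{proof}

\section{Uniform finiteness and o-minimality}\label{sec:omin}

We deduce Theorem~\ref{main} from the following form of Wilkie's theorem of the complement.

\begin{theorem}[{\cite[Theorem~1.9]{Wil99}}]\label{wilkie}
Consider an expansion of the ordered real field by everywhere defined $C^\infty$ functions. Suppose that, in each family of sets defined by a quantifier-free formula, the number of connected components is bounded. Then the expansion is o-minimal.
\end{theorem}

To obtain everywhere defined functions, let $\iota_n$ send $x\in\RR^n$ to the point $(s,y,y',z)$ given by
\begin{equation}\label{total}
y_i=x_i,\qquad s_i=1+y_i^2,\qquad y_i'(1+y_i^2)=1,\qquad z_i=2y_iy_i'.
\end{equation}
Let $\cT_n$ be the set of functions $f\circ\iota_n$, where $f$ lies in the Dirichlet algebra of type $(n,0)$ on $(0,\infty)^n\times\RR^{2n}\times Z$, for some open $Z\supset[-1,1]^n$. The $\cT_n$ are algebras of analytic functions on $\RR^n$ which contain the polynomials. They are stable under partial derivatives, permutations of variables and the addition of new variables.

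The next lemma is an instance of Lion's theorem \cite{Lio02}. We include a proof, as it is short.

\begin{lemma}\label{uniform}
Let $g\in(\cT_{n+p})^n$. The number of regular zeros of $g(\cdot,t)$ is bounded independently of $t\in\RR^p$.
\end{lemma}

\begin{proof}
We use induction on $p$, for all $n$ at once. If $p=0$, adjoin the last $3n$ equations of \eqref{total}. The regular zeros of $g$ become the regular zeros of a system in a Dirichlet algebra, all of whose hyperreal zeros are admissible. By Proposition~\ref{key}(c), there are finitely many of them.

If $p\ge1$, write $t=(t',t_p)$ and $J=\det(\partial g/\partial x)$. For each $t'$, the set
\[ X_{t'}=\{(x,t_p,y)\in\RR^{n+2}: g(x,t)=0,\ yJ(x,t)=1\} \]
is a closed smooth curve on which $t_p$ is everywhere a local coordinate. Hence $t_p$ is injective on each component. So the number of regular zeros of $g(\cdot,t)$ is at most the number of components of $X_{t'}$.

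The pairs $(t',a)$ for which the Lagrange system of $X_{t'}$ has a non-regular solution form a $\sigma$-compact set. By Lemma~\ref{lagrange} and Fubini's theorem, we can fix $a$ such that all solutions are regular for almost all $t'$. By induction, the number of regular solutions has a bound $N$ independent of $t'$.

Thus $g(\cdot,t)$ has at most $N$ regular zeros for almost all $t$. The set of $t$ for which it has more is open, by the implicit function theorem, and is therefore empty.
\end{proof}

\begin{lemma}\label{components}
Let $f\in\cT_{n+p}$. The number of components of $\{x:f(x,t)=0\}$ is bounded independently of $t\in\RR^p$.
\end{lemma}

\begin{proof}
Fix $t$ and choose points $x_1,\dots,x_N$ in distinct components. Let $R>\max|x_i|$ and put $\varphi=f(\cdot,t)^2+\varepsilon|x|^2$. As $\varepsilon$ decreases to $0$, the compact sets $\{\varphi\le\varepsilon R^2\}$ decrease to a subset of the zero set. A decreasing intersection of compact connected sets is connected. So for small $\varepsilon>0$, the $x_i$ lie in distinct components of the bounded open set $\{\varphi<\varepsilon R^2\}$.

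For small $a\in\RR^n$, the function $\varphi-a\cdot x$ has a local minimum in each of these components. If $a$ is a regular value of $\nabla\varphi$, we obtain $N$ regular zeros of $\nabla\varphi-a$. Now Lemma~\ref{uniform}, with the parameters $(t,\varepsilon,a)$, bounds $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After rescaling $s$ and making an affine substitution in $z$, each generator of $\RDir$ is the restriction of a Dirichlet family $F$ to $[1,\infty)^d\times[-1,1]^m$. This restriction is interdefinable with
\[ F^\flat(x,x')=F\Bigl(\bigl(1+x_i^2\bigr)_{i\le d},\ \bigl(2x_i'/(1+x_i'^2)\bigr)_{i\le m}\Bigr)\in\cT_{d+m}. \]

Consider a quantifier-free formula in the functions $F^\flat$. Introduce new variables for its subterms and their arguments. Replace $g>0$ by $\exists y\,(y^2g=1)$, and combine equations using products and sums of squares. This shows that the family defined by the formula is a projection of a family as in Lemma~\ref{components}. Hence Theorem~\ref{wilkie} applies.
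\end{proof}

\section{Zeta functions and ground states}\label{sec:apps}

\subsection{Periodic energies}\label{ssec:energy}
Let $Z$ be the open set of tuples $(Q,x_1,\dots,x_N)$ in which $Q$ is positive definite and the $x_i\in\RR^n$ are distinct modulo $\ZZ^n$. Near a point of $Z$, the vectors $v+x_i-x_j$ which occur in $E_s$ stay away from $0$. Hence there is one polydisc around this point on which every $Q(v+x_i-x_j)$ differs from its central value by at most half of that value.

It follows that $E_{s+n/2}$ is a Dirichlet family on $Z$. Its exponents are $\log Q(v+x_i-x_j)$ and its coefficients are $Q(v+x_i-x_j)^{-n/2}$.

For bounded $s$, we use the usual consequence of Poisson summation. Put $\psi(s,y)=\int_1^\infty t^{s-1}e^{-ty}\,dt$. If $\det Q=1$, then
\begin{equation}\label{ewald}
\pi^{-s}\Gamma(s)E_s=\frac{N^2}{s-n/2}-\frac Ns+H_s,
\end{equation}
where
\[ H_s=\sum\psi\bigl(s,\pi Q(v+x_i-x_j)\bigr)+\sum_{k\in\ZZ^n\setminus\{0\}}\Bigl|\sum_je^{2\pi\sqrt{-1}\,k\cdot x_j}\Bigr|^2\psi\bigl(\tfrac n2-s,\pi Q^{-1}(k)\bigr). \]
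The first sum has the same range as in $E_s$. The function $H$ is analytic on $\RR\times Z$.

\subsection{Proof of Corollary~\ref{examples}}
We show that each function is definable in $\RDir$. Since $\RDir$ defines all compact subanalytic sets, we may work locally in the parameters.

(i) The function $\zeta(s+1,z)$ is a Dirichlet family on $(0,\infty)$, so $\zeta$ is definable on $[2,\infty)\times[1,2]$. The function $(s-1)\zeta(s,z)$ is analytic near $[1,2]^2$. Finally, $\zeta(s,a)=a^{-s}+\zeta(s,a+1)$.

(ii) For $s\ge n/2+1$, this is the case $N=1$ of section~\ref{ssec:energy}. For smaller $s$, rescale $Q$ and use \eqref{ewald}.

(iii) The logarithm of the Selberg zeta function is
\[ -\sum_\gamma\sum_{k\ge1}\frac{e^{-sk\ell_\gamma}}{k(1-e^{-k\ell_\gamma})}, \]
where $\ell_\gamma$ runs over the lengths of the primitive closed geodesics. Near a real point $z_0$, complex Fenchel--Nielsen coordinates parametrise quasi-Fuchsian groups. So all the $\ell_\gamma$ extend to one polydisc as holomorphic functions with positive real part. By Harnack's inequality, $\re\ell_\gamma\ge\frac34\ell_\gamma(z_0)$ on a smaller polydisc. There are $O(e^L)$ closed geodesics of length at most $L$. Hence the series becomes a Dirichlet family when $s$ is replaced by $s+3/2$.

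(iv) The eigenvalues $E_j(g)$ extend holomorphically to the plane cut along the negative real axis \cite{LMSW}. For $\re g>0$, they have non-negative real part, because this holds for the numerical range of $H$. For $g>0$, we have $E_j(g)\ge2j+1$. Thus $\sum_je^{-\beta E_j(g)}$ is a Dirichlet family on $(0,\infty)$. \qed

\subsection{Proof of Theorem~\ref{ground}}
For a configuration $c$, let $m(c)$ be the least of the numbers $Q(v+x_i-x_j)$ occurring in $E_s$. A Minkowski reduced form satisfies $Q_{11}\cdots Q_{nn}\le C_n\det Q$. Hence the set $K_\delta=\{c:m(c)\ge\delta\}$ is compact for each $\delta>0$. It is semialgebraic, because only finitely many $v$ matter on a compact set of forms.

Fix a configuration $c_0$ and put $s_0=n/2+1$. For $s\ge s_0$, we have $E_s(c_0)\le C^s$ for some $C$, while $E_s(c)\ge m(c)^{-s}$. For $0<s\le s_0$, minimising $E_s$ is the same as minimising $H_s$, by \eqref{ewald}. In this range $H_s(c_0)$ is bounded, while $H_s(c)\ge\psi(0,\pi m(c))$, which tends to infinity as $m(c)\to0$.

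Therefore there is a $\delta>0$ such that, for all $s>0$, the set $G_s$ is the set of minimisers in $K_\delta$. By section~\ref{ssec:energy}, $E$ is definable in $\RDir$ on $[s_0,\infty)\times K_\delta$, and $H$ is definable on $[0,s_0]\times K_\delta$. So the family $(G_s)_{s>0}$ is definable.

In an o-minimal expansion of the real field, the base of any definable family has a finite definable partition such that the family is trivial over each piece \cite[Ch.~9, Theorem~1.2]{Dri98}. The theorem follows. \qed

\subsection{Proof of Theorem~\ref{new}}
We use two facts about $\cS$.
\begin{enumerate}
\item The structure $(\cS,\exp)$ is o-minimal, and its definable functions are given piecewise by compositions of $\cS$-definable functions, $\exp$ and $\log$ \cite[Theorem~B]{DS00}.
\item If an elementary extension of $\cS$ is the definable closure of $\RR$ and $k$ elements, then the value group of its natural valuation has dimension at most $k$ over the field of exponents of $\cS$ \cite[section~5]{Dri97}. This field is a subfield of $\RR$.
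\end{enumerate}

Put $a=1-1/\log x$ and suppose that $f=\zeta(x,a)$ is definable in $(\cS,\exp)$. We work in the Hardy field of definable germs at $+\infty$. Let $K$ be the $\cS$-definable closure of $\RR$, $x$, $\log x$ and the finitely many intermediate functions in a composition for $f$. By $C^1$ cell decomposition and the chain rule, $K$ is closed under differentiation. Let $K_b$ be its subring of bounded germs. The derivative of any element of $K_b$ tends to $0$.

Write $f=\sum_jg_j$, where $g_j=(j+a)^{-x}$, and put $\mu_j=\log(j+1)$. Since $\cS$ defines the logarithm on compact subintervals of $(0,\infty)$, the germ
\[ g_j'/g_j=-\log(j+a)-\frac1{(j+a)\log^2x} \]
lies in $K_b$. It tends to $-\mu_j$. Define differential operators $L_j$ and germs $u_{jk}$ by
\[ L_0=1,\qquad u_{jk}=\frac{L_jg_k}{g_k},\qquad L_{j+1}=\Bigl(\frac d{dx}-\frac{g_j'}{g_j}-\frac{u_{jj}'}{u_{jj}}\Bigr)L_j. \]
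By induction on $j$, the coefficients of $L_j$ and the germs $u_{jk}$ lie in $K_b$, we have $u_{jk}=0$ for $k<j$, and $u_{jk}$ tends to $\prod_{i<j}(\mu_i-\mu_k)$. In particular, $u_{jj}$ has a non-zero limit.

The tail $\sum_{k>j}g_k$ and each of its derivatives are $O((j+3/2)^{-x})$, while $g_j\ge(j+1)^{-x}$. Hence the element $L_jf$ of $K$ is asymptotic to a non-zero constant multiple of $g_j$.

By (2), the valuations of the $L_jf$ are linearly dependent. So there are finitely many real numbers $b_j$, not all zero, such that
\[ x\sum_jb_j\log(j+1-1/\log x) \]
is bounded. However, the function $\varepsilon\mapsto\sum b_j\log(j+1-\varepsilon)$ is analytic at $0$, and it is not identically zero because its derivative has a pole. The displayed expression therefore has absolute value at least $x/\log^kx$ for some $k$ and all large $x$. This is a contradiction. \qed

\end{document}
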